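# A Short Proof of the Classification of Small Algebraic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract:** A projective scheme is *small* if each of its finite plane sections is linearly independent. Eisenbud, Green, Hulek and Popescu proved that the small algebraic sets are exactly the 2-regular ones, and exactly the unions of linearly joined sequences of varieties of minimal degree. We give a short proof, valid in every characteristic. An induction on the ambient dimension shows that the connected components of a small algebraic set have independent spans. Applied to one general plane section, this splits any reducible small algebraic set into two linearly joined parts, and the classification follows.

---

All schemes in this paper are closed subschemes of a projective space $\mathbb P^r$ over an algebraically closed field $k$ of arbitrary characteristic, and intersections are scheme-theoretic. An *algebraic set* is a nonempty reduced scheme, and a *variety* is an irreducible algebraic set. We denote the linear span of a scheme $X$ by $\langle X\rangle$. The empty set counts as a linear space of dimension $-1$.

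We begin with the notions that enter the theorem. A variety $X$ has *minimal degree* if $\deg X=1+\dim\langle X\rangle-\dim X$. A scheme $X$ is *2-regular* if $H^i(\mathcal I_X(2-i))=0$ for all $i>0$. A finite scheme $\Gamma$ is *linearly independent* if $\dim\langle\Gamma\rangle=\deg\Gamma-1$, or equivalently if $H^1(\mathcal I_\Gamma(1))=0$. A scheme is *small* if every finite intersection of it with a linear space is linearly independent. Finally, two schemes $A,B$ are *linearly joined* if
$$A\cap B=\langle A\rangle\cap\langle B\rangle ,$$
and a sequence $X_1,\dots,X_n$ is *linearly joined* if $X_1\cup\dots\cup X_i$ and $X_{i+1}$ are linearly joined for $1\le i<n$. In the displayed equation the left side is always a subscheme of the right side, which is reduced. So it suffices to check the inclusion $\supset$ on points.

Varieties of minimal degree were classified by Del Pezzo and Bertini (see Eisenbud-Harris [1987]), and Eisenbud-Goto [1984] identified them with the 2-regular varieties. Among reducible sets, Xambó [1981] treated those connected in codimension 1, and Fröberg [1990] treated unions of coordinate subspaces. The general case is Theorem 0.4 of Eisenbud-Green-Hulek-Popescu [2006]. We refer to that paper as EGHP and use the numbering of its arXiv version.

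**Theorem 0.1** (EGHP) *For an algebraic set $X\subset\mathbb P^r$, each of the following properties implies the other two:*

*(a) $X$ is small.*

*(b) $X$ is 2-regular.*

*(c) $X$ is the union of a linearly joined sequence of varieties of minimal degree.*

The difficulty lies in $(a)\Rightarrow(c)$. The proof in EGHP, the only earlier one we know, starts from a Bézout type bound for arbitrary plane sections and an analysis of pairs of components. It then has three stages. Unions of linear spaces are classified by projecting from points. Next $(b)\Rightarrow(c)$ is deduced by comparing $X$ cohomologically with the union of the spans of its components. Finally $(b)\Rightarrow(c)$ is applied to a linearly normal re-embedding of $X$ to obtain $(a)\Rightarrow(b)$.

We replace all of these steps by a direct proof of the following statement, from which $(a)\Rightarrow(c)$ follows by induction on the number of components.

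**Theorem 0.2** *The irreducible components of a reducible small algebraic set can be divided into two nonempty classes whose unions $A$ and $B$ are linearly joined.*

Here is the idea. If $\dim(A\cap B)=c$, then a general plane $\Lambda$ of codimension $c+1$ cuts $A$ and $B$ in disjoint sets. The union of these sets is small, and we show that this forces their spans to be disjoint. If the spans are $\langle A\rangle\cap\Lambda$ and $\langle B\rangle\cap\Lambda$, then $\langle A\rangle\cap\langle B\rangle$ has dimension at most $c$, so it equals $A\cap B$. To get the right spans we must choose $A$ and $B$ sufficiently connected, and a greedy choice does this.

The disjointness of the spans is proved by cutting with special planes. One cannot simply pass to the reduced structure after each cut, as the next example shows.

**Example 0.3** In characteristic 2 the tangent lines of a smooth conic $Z\subset\mathbb P^2$ are the lines through a single point $p\notin Z$. The two connected components of $Z\cup\{p\}$ have spans that meet, yet no three points of this set are collinear. Only its nonreduced sections reveal that it is not small.

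It turns out to be enough to remember the scheme structure at isolated points, and with this precaution the argument is the same in all characteristics.

Several of our ideas have precedents. Cutting with a hyperplane that passes through a given point and is spanned by its section is the method of EGHP, Proposition 4.10. It is also used, in characteristic 0, by Ranestad (EGHP, Proposition 4.13) and by Landsberg-Teitler [2010, Proposition 5.1]. Example 0.3 is a known obstruction to that method; see Ballico [2011] and Blekherman-Teitler [2015]. EGHP, Corollary 4.11, obtains the disjointness of spans when one part is known to be 2-regular, using $(b)\Rightarrow(c)$. Our greedy choice is the algorithm of Kruskal [1956]. Spanning forests of maximal weight are familiar from chordal graphs (see Blair-Peyton [1993]), and appear in EGHP, Section 5, in an application of Theorem 0.1. What is new here is that the disjointness of spans is proved first, from the definition, and that the classification is derived from it.

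The paper is arranged as follows. Section 1 contains standard facts on plane sections and regularity. In Section 2 we prove that the connected components of a small algebraic set have independent spans. Section 3 records formal properties of linearly joined sequences, and Section 4 contains the proofs of Theorems 0.2 and 0.1. We assume no result of EGHP, nor the theorems of Del Pezzo-Bertini and Eisenbud-Goto.

## 1 Plane sections and 2-regular schemes

The results of this section are well known, and we prove them for completeness. Besides basic sheaf cohomology we quote two theorems.

*Bertini's Theorem* (see Jouanolou [1983, §6]). Let $H_1,H_2,\dots$ be general hyperplanes, and set
$$\Lambda_0=\mathbb P^r,\qquad \Lambda_j=H_1\cap\dots\cap H_j .$$
If $Z$ is an algebraic set, then $Z\cap\Lambda_j$ is reduced. If $Z$ is a variety of dimension $d$, then $Z\cap\Lambda_j$ is irreducible of dimension $d-j$ for $j<d$, consists of $\deg Z$ points for $j=d$, and is empty for $j>d$. We keep the notation $\Lambda_j$ throughout.

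*Mumford's Theorem* [1966, Lecture 14]. If $X$ is 2-regular, then $H^i(\mathcal I_X(t))=0$ for all $i>0$ and $t\ge 2-i$.

**Lemma 1.1** *Let $Z$ be a connected algebraic set, and let $H$ be a hyperplane containing no irreducible component of $Z$.*

*(a) $\langle Z\cap H\rangle=\langle Z\rangle\cap H$.*

*(b) If $Z\cap H$ is 2-regular in $H$, then $Z$ is 2-regular.*

*Proof.* An equation $h$ of $H$ is a nonzerodivisor on $\mathcal O_Z$, and $H^0(\mathcal O_Z)=k$. If a linear form $\ell$ vanishes on the scheme $Z\cap H$, then $\ell/h$ is a regular function on $Z$, hence a constant $\lambda$. Thus $\ell-\lambda h$ vanishes on $\langle Z\rangle$, and $\ell$ vanishes on $\langle Z\rangle\cap H$. This proves (a).

For (b) we use the exact sequences
$$0\to\mathcal I_Z(t-1)\to\mathcal I_Z(t)\to\mathcal I_{Z\cap H,H}(t)\to0 .$$
Since $H^0(\mathcal O_Z)=k$ we have $H^1(\mathcal I_Z)=0$, and the case $t=1$ gives $H^1(\mathcal I_Z(1))=0$. For $i\ge2$ and $t\ge3-i$, Mumford's Theorem gives $H^{i-1}(\mathcal I_{Z\cap H,H}(t))=0$. Hence $H^i(\mathcal I_Z(2-i))$ injects into $H^i(\mathcal I_Z(t))$ for all large $t$, and is zero by Serre vanishing. ∎

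Applying part (a) inside each $\Lambda_j$ in turn gives:

**Corollary 1.2** *Let $Z$ be an algebraic set. If $Z\cap\Lambda_j$ is connected for $0\le j<m$, then $\langle Z\cap\Lambda_m\rangle=\langle Z\rangle\cap\Lambda_m$. In particular, this holds if $Z$ is a variety of dimension at least $m$.* ∎

**Proposition 1.3** *A small variety has minimal degree, and a variety of minimal degree is 2-regular.*

*Proof.* Let $X$ be a variety of dimension $d$. The set $\Gamma=X\cap\Lambda_d$ consists of $\deg X$ points, and by Corollary 1.2 its span has dimension $\dim\langle X\rangle-d$. So $X$ has minimal degree if and only if $\Gamma$ is linearly independent. This proves the first assertion.

If $\Gamma$ is linearly independent, then it is 2-regular in $\Lambda_d$, because the conditions with $i\ge2$ hold for every finite scheme. Applying Lemma 1.1(b) $d$ times shows that $X$ is 2-regular. ∎

The next argument is a form of one due to Lazarsfeld; see Lazarsfeld [2004] and EGHP, Proposition 0.3.

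**Proposition 1.4** *Every 2-regular scheme $X$ is small.*

*Proof.* Let $\Lambda$ be a linear space such that $\Gamma=X\cap\Lambda$ is finite. Tensor the Koszul resolution of $\mathcal O_\Lambda$ with $\mathcal I_X(1)$, and augment it by restriction to $\Lambda$. We get a complex
$$\cdots\to\mathcal C_1\to\mathcal C_0=\mathcal I_X(1)\to\mathcal C_{-1}=\mathcal I_{\Gamma,\Lambda}(1)\to0 .$$
For $i\ge0$ the sheaf $\mathcal C_i$ is a sum of copies of $\mathcal I_X(1-i)$, so $H^{i+1}(\mathcal C_i)=0$. Let $\mathcal B_i$ and $\mathcal K_i$ be the image and kernel of $\mathcal C_i\to\mathcal C_{i-1}$, and note that $\mathcal B_0=\mathcal C_{-1}$.

The complex is exact off $X$, where it is a Koszul resolution, and off $\Lambda$, where the Koszul complex is locally split exact. Thus $\mathcal K_i/\mathcal B_{i+1}$ has finite support, and
$$H^{i+1}(\mathcal B_i)\hookrightarrow H^{i+2}(\mathcal K_i)\cong H^{i+2}(\mathcal B_{i+1})\qquad(i\ge0).$$
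It follows that $H^1(\mathcal I_{\Gamma,\Lambda}(1))$ injects into $H^{r+1}(\mathcal B_r)=0$. ∎

## 2 Connected components of small schemes

A plane section of a small scheme is small, by definition. A subscheme with the same support as a small scheme is also small, since subschemes of a linearly independent finite scheme are linearly independent.

For a scheme $X$, let $X^\flat\subset X$ be the result of replacing each positive-dimensional connected component by its reduction, leaving the finite connected components unchanged. If $X$ is small, then so is $X^\flat$.

We write $L+M$ for the span of two linear spaces, and recall the *modular law*:
$$(N+M)\cap L=N+(M\cap L)\qquad\text{if } N\subset L .$$

**Lemma 2.1** *Let $Z$ be a connected algebraic set of positive dimension. Every point $p\in\langle Z\rangle$ lies in a hyperplane $N$ of $\langle Z\rangle$ that is spanned by $(Z\cap N)^\flat$.*

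*Proof.* We may assume $\langle Z\rangle=\mathbb P^r$. If $\dim Z=1$, then all components of $Z$ are curves, so a general hyperplane $N$ through $p$ contains none of them. The scheme $Z\cap N$ is finite, hence equal to $(Z\cap N)^\flat$, and it spans $N$ by Lemma 1.1(a).

Otherwise $Z$ has an irreducible component $V$ of dimension $d\ge2$. Let $M_0=\langle V\rangle\cap\Lambda_2$. The scheme $V\cap M_0$ is reduced of dimension $d-2$, and it spans $M_0$ by Corollary 1.2. Choose a linear space $P$ that is complementary to $\langle V\rangle$ and spanned by points of $Z$. Then $M=M_0+P$ has codimension 2, is spanned by points of $Z$, and meets $\langle V\rangle$ in $M_0$.

Let $N$ be any hyperplane containing $M$ and $p$. Since
$$\dim(V\cap N)\ge d-1>\dim(V\cap M),$$
some point of $V$ lies in $N$ but not in $M$. Thus $N$ is spanned by points of $Z$. ∎

A scheme is the *direct sum* of its connected components if the subspaces of $k^{r+1}$ underlying their spans form a direct sum. In that case, whenever the scheme is a disjoint union of two closed subschemes, these have disjoint spans.

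**Theorem 2.2** *If $X\subset\mathbb P^r$ is small and $X=X^\flat$, then $X$ is the direct sum of its connected components.*

*Proof.* If $X$ is finite, then it is linearly independent, so the vector space underlying $\langle X\rangle$ has dimension $\deg X$. Each connected component contributes a subspace of dimension at most its degree, so the sum is direct. This covers the case $r=0$, and we proceed by induction on $r$.

Let $Z$ be a connected component of positive dimension, and let $W$ be the union of the others. It suffices to prove that $\langle Z\rangle\cap\langle W\rangle=\emptyset$. Indeed, $W=X\cap\langle W\rangle$ is then a small scheme in a smaller projective space, and the inductive hypothesis applies to it.

Suppose that the two spans meet. Since $W=W^\flat$, the space $\langle W\rangle$ is spanned by a finite subscheme of $W$ that is nonreduced only at isolated points of $W$. Among the subschemes of this finite scheme whose spans meet $\langle Z\rangle$, let $\Gamma$ be one of least degree. A subscheme of colength 1 in $\Gamma$ spans a space that has codimension at most 1 in $\langle\Gamma\rangle$ and misses $\langle Z\rangle$. Hence $\langle\Gamma\rangle\cap\langle Z\rangle$ is a single point $p$.

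Take a hyperplane $N\subset\langle Z\rangle$ through $p$ as in Lemma 2.1, and set $\Lambda=N+\langle\Gamma\rangle$. By the modular law $\Lambda\cap\langle Z\rangle=N$, so $\Lambda\neq\mathbb P^r$. The inductive hypothesis therefore applies to the small scheme
$$(X\cap\Lambda)^\flat=(Z\cap N)^\flat\sqcup(W\cap\Lambda)^\flat\subset\Lambda ,$$
and shows that its two parts have disjoint spans. But the first part spans $N$. The second contains $\Gamma$, because the nonreduced points of $\Gamma$ are isolated in $W\cap\Lambda$. So both spans contain $p$, a contradiction. ∎

## 3 Linearly joined sequences

The following proposition lets us pass between a linearly joined pair and its union. Parts (a) and (b) also appear in EGHP, Proposition 3.1.

**Proposition 3.1** *Let $A$ and $B$ be linearly joined algebraic sets, and set $X=A\cup B$ and $L=A\cap B$.*

*(a) If $X$ is small, then $A$ and $B$ are small.*

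*(b) If $A$ and $B$ are 2-regular, then $X$ is 2-regular.*

*(c) Suppose that $A_1,\dots,A_s$ and $B_1,\dots,B_t$ are linearly joined sequences with unions $A$ and $B$, and that $L\subset B_1$. Then $A_1,\dots,A_s,B_1,\dots,B_t$ is linearly joined.*

*Proof.* (a) Since $B\cap\langle A\rangle\subset L\subset A$, we have $A=(X\cap\langle A\rangle)_{\rm red}$, which is small. The same argument applies to $B$.

(b) Consider the exact sequence
$$0\to\mathcal I_X\to\mathcal I_A\oplus\mathcal I_B\to\mathcal I_L\to0 .$$
Because $L=\langle A\rangle\cap\langle B\rangle$, a linear form vanishing on $L$ is the sum of one vanishing on $A$ and one vanishing on $B$. This gives $H^1(\mathcal I_X(1))=0$. For $i\ge2$ we have $H^{i-1}(\mathcal I_L(2-i))=0$ since $L$ is linear, and so $H^i(\mathcal I_X(2-i))=0$.

(c) First, $\langle A\rangle\cap\langle B_1\rangle\subset L\subset A\cap B_1$. Now let $B'=B_1\cup\dots\cup B_j$ with $1\le j<t$. The modular law gives
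$$\langle A\cup B'\rangle\cap\langle B\rangle=\langle B'\rangle+L=\langle B'\rangle .$$
Intersecting with $\langle B_{j+1}\rangle$, we find
$$\langle A\cup B'\rangle\cap\langle B_{j+1}\rangle=\langle B'\rangle\cap\langle B_{j+1}\rangle=B'\cap B_{j+1},$$
which is contained in $(A\cup B')\cap B_{j+1}$. ∎

## 4 Proof of Theorem 0.1

The implication $(c)\Rightarrow(b)$ follows from Propositions 1.3 and 3.1(b), and $(b)\Rightarrow(a)$ is Proposition 1.4. For $(a)\Rightarrow(c)$ we first establish the splitting.

*Proof of Theorem 0.2.* Let $X$ be a reducible small algebraic set. We group its irreducible components into blocks, identifying each block with the union of its members. At the start, every component is a block by itself. As long as there are more than two blocks, we merge two whose intersection has the largest dimension. Let $A$ and $B$ be the last two blocks, and set $c=\dim(A\cap B)\ge-1$.

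The largest dimension of an intersection of two blocks never increases in this process, since
$$\dim\bigl((P\cup Q)\cap R\bigr)=\max\{\dim(P\cap R),\dim(Q\cap R)\}.$$
So any two blocks that were merged meet in dimension at least $c$. Each component was either merged with another block or is equal to $A$ or $B$. It therefore has a proper closed subset of dimension at least $c$, and its own dimension exceeds $c$.

Let $0\le j\le c$. By Bertini's Theorem, $\Lambda_j$ cuts every component in an irreducible set. It also meets the intersection of any two blocks that were merged. By induction on the mergers, $\Lambda_j$ cuts every block in a connected set. Corollary 1.2 now shows that $\Lambda=\Lambda_{c+1}$ satisfies
$$\langle A\cap\Lambda\rangle=\langle A\rangle\cap\Lambda,\qquad \langle B\cap\Lambda\rangle=\langle B\rangle\cap\Lambda .$$

Since $\Lambda$ misses $A\cap B$, the small algebraic set $X\cap\Lambda$ is the disjoint union of $A\cap\Lambda$ and $B\cap\Lambda$. By Theorem 2.2 their spans are disjoint, that is,
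$$\langle A\rangle\cap\langle B\rangle\cap\Lambda=\emptyset .$$
Hence the linear space $\langle A\rangle\cap\langle B\rangle$ has dimension at most $c$. It contains $A\cap B$, which has dimension $c$, so the two are equal. ∎

*Conclusion of the proof of Theorem 0.1.* We prove a slightly more precise form of $(a)\Rightarrow(c)$, by induction on the number of components: *the irreducible components of a small algebraic set $X$ have minimal degree, and they can be arranged in a linearly joined sequence beginning with any prescribed component.*

If $X$ is irreducible, this is Proposition 1.3. Otherwise write $X=A\cup B$ as in Theorem 0.2, with the prescribed component in $A$. By Proposition 3.1(a) both $A$ and $B$ are small, so the inductive hypothesis applies to them. In particular, all the components have minimal degree.

Arrange the components of $A$ in a linearly joined sequence beginning with the prescribed one. The linear space $A\cap B$ is irreducible or empty, so it lies in some component $B_1$ of $B$. Arrange the components of $B$ in a linearly joined sequence beginning with $B_1$. By Proposition 3.1(c), the first sequence followed by the second is linearly joined. ∎
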